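\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\U}{{\rm U}}
\newcommand{\Sa}{{\rm S}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}

\title[Growth and chains of ideals for the positive Witt algebra]{Growth and chains of ideals for the positive Witt algebra:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\U(W_+)$ be the enveloping algebra of the positive Witt algebra in characteristic zero.
Petukhov and Sierra proved that nonzero ideals of $\U(W_+)$ generated by quadratic elements have quotients of finite Gelfand-Kirillov dimension and satisfy the ascending chain condition.
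We give a short proof that needs no monomial orders and no computer calculation.
The growth statement, for all nonzero ideals, follows by differentiating a relation and inducting on its degree.
The chain condition follows from the fact that every proper quotient of $\Sa^2(W_+)$ is a finitely generated module over a polynomial ring in one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Fix a field $\kk$ of characteristic zero.
The {\em positive Witt algebra} $W_+$ is the Lie algebra over $\kk$ with basis $e_1, e_2, \dots$ and relations
\begin{equation}\label{Witt}
[e_i,e_j]=(j-i)e_{i+j}.
\end{equation}
We are concerned with ideals, always two-sided, of its enveloping algebra $\U(W_+)$.
An element of $\U(W_+)$ is {\em quadratic} if it is a linear combination of $1$, the $e_i$ and the $e_ie_j$.

The algebra $\U(W_+)$ has infinite Gelfand-Kirillov dimension (GK-dimension), and Sierra and Walton \cite{SW} showed that it is not noetherian on either side.
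In 2017, Petukhov and Sierra conjectured that its proper quotients nevertheless have finite GK-dimension, and that its ideals satisfy the ascending chain condition.
Their main result is the quadratic case of both conjectures.

\begin{theorem}[\cite{PS}]\label{ithm:main}
(Theorem~\ref{thm:growth}, Corollary~\ref{cor:acc})
\begin{itemize}
\item[(a)] If an ideal $I$ of $\U(W_+)$ contains a nonzero quadratic element, then $\GK \U(W_+)/I<\infty$.
\item[(b)] Every ascending chain of ideals of $\U(W_+)$, each generated by quadratic elements, stabilises.
\end{itemize}
\end{theorem}

In \cite{PS} both parts rest on the action of the eleven ordered monomials of degree six on the symmetric square $\Sa^2(W_+)$, which is analysed in eight cases with Macaulay2.
Each part has since been generalised.
Iyudu and Sierra \cite{IS} proved (a) for every nonzero ideal.
They apply $m$ derivations to a relation of order $m$, find the leading term of the result by comparing two monomial orders, and count normal words.
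Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that tensor products of modules of densities are noetherian, which implies (b).
They realise certain multiplication operators by elements of $\U(W_+)$, and then induct on the number of tensor factors using the Artin-Rees lemma.
For a related theorem on polynomial representations, see \cite{SST}.

The proof given here brackets a relation with one basis vector at a time, and never expands an iterated bracket.
Its only prerequisites are the Poincar\'e-Birkhoff-Witt (PBW) theorem and the noetherianity of $\kk[t]$.
For (a), give $e_i$ degree $i$.
We recover the theorem of Iyudu and Sierra on $W_+$ in the following form.

\begin{theorem}\label{ithm:growth}
(Theorem~\ref{thm:growth})
If an ideal $I$ of $\U(W_+)$ contains a nonzero element of degree $d$, then $\GK \U(W_+)/I\leq 2d$.
\end{theorem}

The idea is that $e_b$ becomes central once $e_{b+1},e_{b+2},\dots$ are set to zero.
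A single bracket then turns a relation $f$ into $e_b$ times a partial derivative of $f$, and we can induct on the degree.
Differentiating by means of a central commutator is a classical device for Weyl algebras and nilpotent Lie algebras \cite[Sections~4.6 and~4.7]{Dix}.
Pham and Tan \cite{PT} also extract partial derivatives, by a different construction that uses the central charge of the Virasoro algebra.
The brackets we take are among those used in \cite{IS}; the simplification is that the induction replaces the analysis of leading terms.

For (b), we show:

\begin{theorem}\label{ithm:S2}
(Theorem~\ref{thm:S2})
Every proper quotient of the $W_+$-module $\Sa^2(W_+)$ is finitely generated over $\kk[e_1]$.
\end{theorem}

In particular $\Sa^2(W_+)$ is noetherian, which is \cite[Theorem~4.2]{PS}.
The operator $e_1$ is used in \cite{PS} to shift leading terms.
We pass instead to its cokernel, which has dimension at most one in each degree.
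The rank computations of \cite{PS} are then replaced by the observation that nonzero polynomials of distinct degrees cannot sum to zero.

Section~\ref{GROWTH} treats growth and Section~\ref{QUADRATIC} treats the chain condition.
They are independent, and together they prove Theorem~\ref{ithm:main} and its Poisson analogue.
Section~\ref{RADICAL} is a supplement, which shortens the proof in \cite{PS} of the chain condition for radical Poisson ideals.
We do not address the chain condition for arbitrary ideals.

\section{Growth of quotients}\label{GROWTH}

In this section we prove Theorem~\ref{ithm:growth}.
We first fix notation.

Write $U=\U(W_+)$, and let $(f)$ be the ideal generated by $f\in U$.
By the PBW theorem, the {\em ordered monomials} $e_1^{a_1}e_2^{a_2}\cdots$ form a basis of $U$.
We grade $U$ by giving $e_i$ degree $i$.
For a graded space $X$, the symbols $X_n$, $X_{\leq n}$ and $X_{<n}$ denote its parts in the indicated degrees.
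The {\em top component} of a nonzero element is its nonzero homogeneous component of largest degree, and this degree is the {\em degree} of the element.
The GK-dimension of an algebra is the supremum of $\varlimsup \log_n \dim Y^n$ over its finite-dimensional subspaces $Y$.

\begin{theorem}\label{thm:growth}
If an ideal $I$ of $U$ contains a nonzero element of degree $d$, then the image of $U_{\leq n}$ in $U/I$ has dimension at most $(n+1)^{2d}$ for all $n\geq 0$.
In particular, $\GK U/I\leq 2d$.
\end{theorem}

To prove this we use the ideals
\[ T_b=(e_{b+1},e_{b+2},\dots).\]
Each $T_b$ is graded and vanishes in degrees $\leq b$.
By \eqref{Witt}, $e_b$ is central modulo $T_b$, and so
\begin{equation}\label{layer}
T_{b-1}=e_bU+T_b.
\end{equation}

Let $f\in U$ be nonzero and homogeneous of degree $d>0$.
Expand $f$ in ordered monomials, and let $p$ be the smallest index that occurs.
Then $f=\sum_{r\geq 0} e_p^rf_r$, where each $f_r$ is a linear combination of ordered monomials in $e_{p+1},e_{p+2},\dots$.
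Put
\[ f'=\sum_{r\geq 1} r\,e_p^{r-1}f_r.\]
This element is homogeneous of degree $d-p$, and it is nonzero since $\kk$ has characteristic zero.

\begin{lemma}\label{lem:derivative}
For every $b>2p$ we have $e_b\,(f')\subseteq (f)+T_b$.
\end{lemma}

\begin{proof}
The derivation $\ad e_{b-p}$ sends $e_j$ into $T_b$ for all $j>p$, and so sends every $f_r$ into $T_b$.
It sends $e_p$ to $(2p-b)e_b$, which is central modulo $T_b$.
Therefore
\[ [e_{b-p},f]\equiv(2p-b)\,e_bf' \pmod{T_b}.\]
Thus $e_bf'\in(f)+T_b$.
The lemma follows, since $e_b\,uf'v\equiv u\,e_bf'\,v \pmod{T_b}$ for all $u,v\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For nonzero homogeneous $f$ of degree $d$, put $h_f(n)=\dim (U/(f))_{\leq n}$.
We show by induction on $d$ that
\begin{equation}\label{bound}
h_f(n)\leq(n+1)^{2d}.
\end{equation}
If $d=0$ then $h_f=0$.
Let $d>0$, take $p$ and $f'$ as above, and consider the chain
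\[ U/(f)\supseteq \overline T_{2p}\supseteq \overline T_{2p+1}\supseteq\cdots,\]
where $\overline T_b$ is the image of $T_b$.
The first factor is spanned by the ordered monomials in $e_1,\dots,e_{2p}$, at most $(n+1)^{2p}$ of which have degree $\leq n$.
For $b>2p$, by \eqref{layer} and Lemma~\ref{lem:derivative}, multiplication by $e_b$ induces a surjection
\[ U/(f')\longrightarrow \overline T_{b-1}/\overline T_b\]
that raises degrees by $b$.
As $\overline T_b$ vanishes in degrees $\leq n$ once $b\geq n$, we obtain
\[ h_f(n)\leq (n+1)^{2p}+n\,h_{f'}(n).\]
If $p=d$ then $h_{f'}=0$.
If $p<d$ then $(n+1)^{2p}$ and, by induction, $h_{f'}(n)$ are both at most $(n+1)^{2d-2}$.
In either case \eqref{bound} follows.

Now let $g\in I$ be nonzero of degree $d$, with top component $f$.
Comparing $ufv$ with $ugv$ for homogeneous $u,v$ shows that $(f)_n\subseteq I+U_{<n}$.
Choose a complement $X_n$ to $(f)_n$ in each $U_n$.
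By induction on $n$ we have $U_{\leq n}\subseteq X_0+\dots+X_n+I$, so the image of $U_{\leq n}$ in $U/I$ has dimension at most $h_f(n)\leq(n+1)^{2d}$.
Finally, a finite-dimensional subspace $Y$ of $U/I$ lies in the image of some $U_{\leq c}$, and then $\dim Y^n\leq(cn+1)^{2d}$.
\end{proof}

\begin{remark}\label{rem:poisson}
The symmetric algebra $\Sa(W_+)=\kk[x_1,x_2,\dots]$ is a graded Poisson algebra, with $x_i$ of degree $i$ and $\{x_i,x_j\}=(j-i)x_{i+j}$.
The same proof applies to it, with Poisson brackets and Poisson ideals in place of commutators and ideals.
In the last step of Lemma~\ref{lem:derivative}, the set $\{u : x_bu\in(f)+T_b\}$ is a Poisson ideal because $x_b$ is Poisson central modulo $T_b$.
Hence if a Poisson ideal $K$ contains a nonzero element of degree $d$, the image of $\Sa(W_+)_{\leq n}$ in $\Sa(W_+)/K$ has dimension at most $(n+1)^{2d}$.
Both the GK-dimension of $\Sa(W_+)/K$ and its Poisson GK-dimension in the sense of \cite{PS} are therefore at most $2d$.
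\end{remark}

\section{Ideals generated by quadratic elements}\label{QUADRATIC}

In this section we prove Theorem~\ref{ithm:S2}, and then deduce Theorem~\ref{ithm:main}(b).

\subsection{Quotients of $\Sa^2(W_+)$}

Let $V=\Sa^2(W_+)$.
Its component $V_n$ is spanned by the $x_jx_{n-j}$ with $1\leq j\leq n-1$, and $W_+$ acts by
\begin{equation}\label{action}
e_k\cdot x_ix_j=(i-k)\,x_{i+k}x_j+(j-k)\,x_ix_{j+k}.
\end{equation}

\begin{theorem}\label{thm:S2}
If $M$ is a nonzero $W_+$-submodule of $V$, then $V/M$ is a finitely generated $\kk[e_1]$-module.
Consequently, $V$ is a noetherian $W_+$-module.
\end{theorem}

The proof uses the following form of integration by parts, in which $\binom{n-4}{-1}=0$.

\begin{lemma}\label{lem:parts}
For $n\geq 4$ and $1\leq j\leq n-1$,
\[ x_jx_{n-j}\equiv(-1)^j\binom{n-4}{j-2}\,x_2x_{n-2} \pmod{e_1\cdot V_{n-1}}.\]
\end{lemma}

\begin{proof}
For $1\leq j\leq n-2$, applying $e_1$ to $x_jx_{n-1-j}$ gives
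\[ (j-1)\,x_{j+1}x_{n-1-j}+(n-2-j)\,x_jx_{n-j}\equiv 0.\]
For $j=1$ this says that $x_1x_{n-1}\equiv 0$, as required.
The lemma is trivial for $j=2$.
For $j\geq 2$ the displayed relation carries it from $j$ to $j+1$, because $(j-1)\binom{n-4}{j-1}=(n-2-j)\binom{n-4}{j-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S2}]
Since $V_{\leq 2}=\kk x_1^2$ and $e_2\cdot x_1^2=-2x_1x_3$, there is a nonzero $g\in M$ of some degree $d\geq 3$.
Write its top component as
\[ f=\sum_{j=1}^{d-1}c_j\,x_jx_{d-j},\qquad c_j=c_{d-j}.\]
As $c_1=c_{d-1}$ and $d\geq 3$, some $c_j$ with $j\geq 2$ is nonzero.
For $n>d$, formula \eqref{action} and Lemma~\ref{lem:parts} give
\[ e_{n-d}\cdot f=2\sum_{j=1}^{d-1}c_j\,(2d-j-n)\,x_jx_{n-j}\equiv 2q(n)\,x_2x_{n-2}\pmod{e_1\cdot V_{n-1}},\]
where
\[ q(t)=\sum_{j=2}^{d-1}(-1)^jc_j\,(2d-j-t)\binom{t-4}{j-2}\in\kk[t].\]
When $c_j\neq 0$, the $j$th summand has degree exactly $j-1$.
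These degrees are distinct, so $q\neq 0$.

Choose $N\geq d$ so that $q(n)\neq 0$ for all integers $n>N$.
By Lemma~\ref{lem:parts}, $x_2x_{n-2}$ spans $V_n$ modulo $e_1\cdot V_{n-1}$.
Thus for $n>N$,
\[ V_n=\kk\,(e_{n-d}\cdot f)+e_1\cdot V_{n-1}\subseteq M+V_{<n}+e_1\cdot V_{n-1},\]
where the inclusion holds because $e_{n-d}\cdot g\in M$ and $e_{n-d}\cdot(g-f)\in V_{<n}$.
Induction on $n$ now gives $V=M+\kk[e_1]\cdot V_{\leq N}$, and $V_{\leq N}$ is finite-dimensional.
This proves the first statement.

As $\kk[e_1]$ is noetherian, it follows that any ascending chain of submodules of $V$ with a nonzero term stabilises.
\end{proof}

\subsection{Consequences for ideals}

\begin{corollary}\label{cor:acc}
The ascending chain condition holds for ideals of $\U(W_+)$ generated by quadratic elements, and for Poisson ideals of $\Sa(W_+)$ generated by elements of $\kk\oplus W_+\oplus\Sa^2(W_+)$.
\end{corollary}

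\begin{proof}
Let $F$ be the space of quadratic elements of $\U(W_+)$, with the adjoint action of $W_+$.
By the PBW theorem, $F$ has a filtration by submodules with factors $\kk$, $W_+$ and $\Sa^2(W_+)$.
The second factor is noetherian because $e_1$ and $e_2$ generate it over $\kk[\ad e_1]$, and the third is noetherian by Theorem~\ref{thm:S2}.
Hence $F$ is noetherian.

If $I_1\subseteq I_2\subseteq\cdots$ are ideals generated by quadratic elements, then the submodules $I_r\cap F$ stabilise.
Since $I_r\cap F$ generates $I_r$, so do the $I_r$.
For Poisson ideals, argue in the same way with $F=\kk\oplus W_+\oplus\Sa^2(W_+)$.
\end{proof}

This completes the proof of Theorem~\ref{ithm:main}.

\section{Radical Poisson ideals}\label{RADICAL}

Petukhov and Sierra also verified their two conjectures for radical Poisson ideals of $\Sa(W_+)$.
Finiteness of the growth is covered by Remark~\ref{rem:poisson}, and we end with the chain condition.
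The ingredients are those of \cite[Section~2]{PS}, and go back to the Ritt-Raudenbush basis theorem \cite{Kap}; see \cite{LS} for a generalisation.
Our only change is to apply the Hilbert basis theorem inside the induction, which removes the need for minimal primes and Krull dimension.

\begin{theorem}[{\cite[Theorem~2.15]{PS}}]\label{thm:radical}
The radical Poisson ideals of $\Sa(W_+)$ satisfy the ascending chain condition.
\end{theorem}

Given $s\in\Sa(W_+)$ and a radical Poisson ideal $K$, let $K^+$ be the smallest radical Poisson ideal containing $K$ and $s$, and let $K^-=\{a : as^r\in K\mbox{ for some } r\geq 1\}$.

\begin{lemma}\label{lem:split}
We have $K=K^+\cap K^-$.
\end{lemma}

\begin{proof}
Clearly $K\subseteq K^+\cap K^-$.
Let $a\in K^+\cap K^-$, and consider the ideal $J=\{u: ua\in K\}\supseteq K$.
It is radical, since $u^ra\in K$ implies $(ua)^r\in K$.
It is Poisson: if $ua\in K$, then for any $y$,
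\[ a^2\{y,u\}=a\{y,ua\}-ua\{y,a\}\in K,\]
so $(a\{y,u\})^2\in K$ and $\{y,u\}\in J$.
As $a\in K^-$, a power of $s$ lies in $J$, and so $s\in J$.
Therefore $a\in K^+\subseteq J$, which gives $a^2\in K$ and $a\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $K_1\subseteq K_2\subseteq\cdots$ be radical Poisson ideals.
We may assume that $K_1$ contains some $f\neq 0$, and we induct on the degree of $f$.
If $f$ is a scalar there is nothing to prove.
Otherwise, let $m$ be the largest index occurring in $f$, and put $s=\partial f/\partial x_m$.
This is nonzero and has smaller degree than $f$, so the $K_r^+$ stabilise by induction.

For $k>m$ we have
\[ \{x_k,f\}\in (m-k)\,s\,x_{m+k}+\kk[x_1,\dots,x_{m+k-1}].\]
Hence $A=(\Sa(W_+)/K_1)[s^{-1}]$ is generated by $x_1,\dots,x_{2m}$ and $s^{-1}$, and so is noetherian.
Since $K_r^-$ is the preimage of the ideal $K_rA$, the $K_r^-$ stabilise too.
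Now apply Lemma~\ref{lem:split}.
\end{proof}

\end{document}
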